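\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}

\newcommand{\br}{\operatorname{br}}
\newcommand{\sbr}{\operatorname{sb}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}

\begin{document}

\title[Superbridge index and shears]{Superbridge index and shears of the product map of height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for each $b$, only finitely many knots have bridge index $b$ and superbridge index $b+1$, and that infinitely many knots have superbridge index $n$ for each $n\geq 4$.
Both results come from a description of an arbitrary knot by a diagram of bounded size with braid boxes, where the number of strands in a box is at most the difference of the two indices.
\end{abstract}

\maketitle

\section{Introduction}

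A closed curve in $\R^3$ has a certain number of local maxima in each direction.
The {\it bridge index} $\br (K)$ of a knot $K$ records the best direction of the best representative, and the {\it superbridge index} $\sbr (K)$ records the worst direction of the best representative.
Kuiper \cite{kuiper}, who introduced the latter, proved that $\br (K)<\sbr (K)$ for every non-trivial knot.
A basic problem about the superbridge index is to understand when this inequality is an equality up to one, or close to it.
(Definitions and known results are collected in Section \ref{Indices}.)

For $b\geq 2$ and $k\geq 1$, let $\K (b,k)$ be the set of knots with bridge index $b$ and superbridge index $b+k$.
Put $N(s)=\exp \left( 6\log ^2(16s)\right) $, where the logarithm is natural.
Our main result is the following:

\begin{Thm}\label{main-1}
Let $b\geq 2$.
\begin{enumerate}
\item The set $\K (b,1)$ is finite. Each of its members has crossing number at most $N(b+1)$.
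\item The set $\K (b,2)$ is infinite, but the simplicial volume is bounded on it.
\item The simplicial volume is unbounded on $\K (b,3)$.
\end{enumerate}
\end{Thm}

\noindent
The {\it simplicial volume} of a knot is that of its exterior relative to the boundary.
For a hyperbolic knot it is a constant multiple of the hyperbolic volume.

The closest earlier result is the case $b=2$ of the finiteness in (1), which Jeon--Jin \cite{jeon-jin} obtained by projecting along a quadrisecant.

\begin{Thm}[Jeon--Jin]\label{jj}
Only finitely many knots have superbridge index $3$.
\end{Thm}

\noindent
They contrasted this with the fact that each even number $n\geq 4$ is the superbridge index of infinitely many torus knots.
The number $3$ is special in two ways: it is odd, and it forces the two indices to differ by one.
Their theorem therefore raises two questions, to which we know no published answer.

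\begin{Prob}\label{problem}
Are there only finitely many knots with bridge index $b$ and superbridge index $b+1$ when $b\geq 3$?
Are there only finitely many knots with superbridge index $n$ when $n\geq 5$ is odd?
\end{Prob}

Theorem \ref{main-1} (1) answers the first question affirmatively.
Theorem \ref{main-1} (3) with $b=n-3$ answers the second negatively for every $n$.

\begin{Cor}
An integer $n$ is the superbridge index of infinitely many knots if and only if $n\geq 4$.
\end{Cor}

Behind Theorem \ref{main-1} is a statement about all knots.
A {\it $k$-diagram} is a knot diagram cut by horizontal lines into slices, each of which consists of vertical arcs and one cap, cup, crossing or {\it box}.
A box contains an arbitrary braid on at most $k$ adjacent strands, much as in the block-strand diagrams of Birman--Menasco \cite{birman-menasco}.
The {\it size} of the diagram is the number of crossing slices and box slices.

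\begin{Thm}\label{main-2}
A non-trivial knot with bridge index $b$ and superbridge index $s$ has an $(s-b)$-diagram with at most $s$ caps and of size at most $N(s)$.
\end{Thm}

Our method comes from Takao's work \cite{takao} on the stabilization problem for Heegaard splittings.
Following Rubinstein--Scharlemann \cite{rubinstein-scharlemann}, Kobayashi--Saeki \cite{kobayashi-saeki} and Johnson \cite{johnson}, he compared two functions $F,G$ by means of the {\it graphic}, the discriminant set of the product map $F\times G$.
His idea was to slide the horizontal lines of the plane along themselves, very steeply and with the transition confined to a thin band.
This leaves $G$ untouched, and its effect on the critical points of $F$ can be counted.

We apply such deformations to two height functions on a knot.
One of them is fixed, and the other is selected by the Borsuk--Ulam theorem.
Given a group of strands, this selection yields either a plane which the group crosses three times, or a plane which runs through the group from bottom to top.
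In the first case a deformation of the graphic removes local maxima, which bounds the number of strands in terms of $s-b$.
In the second case a shear pulls the group apart, and we can use induction.

The bound in Theorem \ref{main-1} (1) is probably far from optimal.
The torus knot of type $(b,b+1)$ belongs to $\K (b,1)$ and has crossing number $b^2-1$ by \cite{murasugi}, and we leave the following open:

\begin{Prob}
Is the crossing number on $\K (b,1)$ bounded by a constant multiple of $b^2$?
\end{Prob}

\section{Bridge and superbridge indices}\label{Indices}

A {\it knot} is an isotopy class of piecewise smooth simple closed curves in $\R^3$.
For such a curve $\gamma $ and a non-constant affine function $\ell :\R^3\rightarrow \R $, let $m_\ell (\gamma )$ be the number of local maxima of $\ell |_\gamma $, where an interval of local maxima is counted once.
The two indices are
$$\br (K)=\min _{\gamma \in K}\min _\ell m_\ell (\gamma ),\qquad \sbr (K)=\min _{\gamma \in K}\max _\ell m_\ell (\gamma ).$$
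Both equal one for the trivial knot.
Schubert \cite{schubert} proved that $\br (K_1\sharp K_2)=\br (K_1)+\br (K_2)-1$, and that the torus knot $T_{p,q}$ with $2\leq p<q$ has bridge index $p$.
Kuiper \cite{kuiper} proved that $\sbr (T_{p,q})=\min \{ 2p,q\} $.

Upper bounds for the superbridge index come from explicit curves.
Kuiper bounded it by twice the braid index, and Adams et al.\ \cite{adams} bounded it by $3\br (K)-1$.
We will use the following bound from \cite{jin}.

\begin{Thm}[Jin]\label{jin}
If $K_1,K_2$ are non-trivial torus knots, then
$$\sbr (K_1\sharp K_2)\leq \max \{ \sbr (K_1)+\br (K_2),\ \br (K_1)+\sbr (K_2)\} -1.$$
\end{Thm}

Lower bounds have been scarce.
Outside of torus knots, the computations surveyed by Shonkwiler \cite{shonkwiler} rest on Kuiper's inequality $\br (K)<\sbr (K)$ and on the finite list behind Theorem \ref{jj}.
Along with Theorem \ref{main-1}, we obtain a new lower bound which is exact for infinitely many knots of each bridge index.

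\begin{Thm}\label{main-3}
For each $b\geq 2$ there is a constant $V(b)$ such that every knot $K$ with bridge index $b$ and simplicial volume greater than $V(b)$ satisfies $\sbr (K)\geq b+3$.
Equality holds if, in addition, $K$ is a connected sum of $b-1$ two-bridge knots.
\end{Thm}

\section{Polygons and bundles}\label{Bundles}

In this section and the next two, $K$ is a non-trivial knot, $b=\br (K)$, $s=\sbr (K)$ and $k=s-b\geq 1$.
An affine function is {\it generic} for a polygon if it is non-constant on every edge.
The first lemma is the familiar device of inscribed polygons from Milnor \cite{milnor}.

\begin{Lem}\label{polygon}
There is a polygon $\gamma \in K$ such that $m_\ell (\gamma )\leq s$ for every generic $\ell $.
The intersection of $\gamma $ with any plane has at most $2s$ components.
\end{Lem}

\begin{proof}
Take $\gamma _0\in K$ realizing the superbridge index, and let $\gamma $ be an inscribed polygon fine enough to represent $K$.
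For a generic $\ell $, the local maxima and minima of $\ell |_\gamma $ are vertices, and they lie on $\gamma _0$ in the same cyclic order.
The arc of $\gamma _0$ between two consecutive minima has an interior point higher than both of its ends, and hence has a local maximum in its interior.
Thus $m_\ell (\gamma )\leq m_\ell (\gamma _0)\leq s$.

Suppose a plane $\{ \ell =0\} $ meets $\gamma $ in $c\geq 1$ components.
It does not contain $\gamma $, as $K$ is non-trivial.
After changing the sign of $\ell $ if necessary, $\ell $ is positive on at least $c/2$ of the $c$ complementary arcs.
Each of these has an interior point at which $\ell $ is greater than at both ends.
This persists for a generic function close to $\ell $, which therefore has at least $c/2$ local maxima.
So $c\leq 2s$.
\end{proof}

We fix such a polygon $\gamma $.
Choose linear coordinates $(x,y,z)$ so that $z$ is generic, the projection to the $(x,z)$-plane is a regular knot diagram, and the vertices and crossings of this diagram have pairwise distinct $z$-coordinates.
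We refer to $z$ as the {\it height}.
For an affine function $\ell $, the {\it graphic} of $\ell $ and $z$ is the image of the product map $\ell \times z:\gamma \rightarrow \R^2$.
(All points of a curve are singular for a map to the plane.)
The diagram itself is the graphic of $x$ and $z$.

Let $I$ be a closed interval of positive length which contains no local extreme value of $z|_\gamma $, and whose ends are not heights of crossings.
Then $\gamma \cap z^{-1}(I)$ consists of at most $2s$ arcs, called the {\it strands} over $I$, and we parametrize them by the height.
A {\it bundle} is a pair $(W,I)$, where $W\subset \R^3$ is an open convex set such that each strand over $I$ either lies in $W$ or misses $W$.
The strands $\gamma _1,\ldots ,\gamma _n$ which lie in $W$ are the {\it strands of the bundle}.
Erasing all the others from the diagram over $I$, we read an $n$-braid $\beta (W,I)$.

For a braid $\beta $, let $\| \beta \| $ be the least number of factors in an expression of $\beta $ as a product of Artin generators, their inverses, and braids on at most $k$ adjacent strands.
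Our task is to bound $\| \beta (W,I)\| $ in terms of $s$.

\section{Reading the graphics}\label{Reading}

Let $(W,I)$ be a bundle with strands $\gamma _1,\ldots ,\gamma _n$, and let $j$ be an integer with $0\leq 2j<n$.
We look at the position of the strands relative to the vertical axis in the graphic of $\ell $ and $z$.

We say that $\ell $ {\it divides} the bundle if, for every $t\in I$, at most $n-j-1$ of the values $\ell (\gamma _i(t))$ are positive and at most $n-j-1$ are negative.
We say that the bundle {\it zigzags} across $\ell $ if there are heights $t_0<t_1<t_2<t_3$ in $I$ such that each of the four inequalities
\begin{equation}\label{zigzag}
\ell (\gamma _i(t_0))<0,\quad \ell (\gamma _i(t_1))>0,\quad \ell (\gamma _i(t_2))<0,\quad \ell (\gamma _i(t_3))>0
\end{equation}
holds for at least $n-j$ indices $i$.

\begin{Lem}\label{alternative}
There is an affine function $\ell $, not a function of $z$ alone, such that either $\ell $ divides the bundle or the bundle zigzags across $\ell $.
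\end{Lem}

\noindent
This is in the spirit of Fan's alternation lemma \cite{fan}, and the proof uses moments as in the Hobby--Rice theorem \cite{hobby-rice}.

\begin{proof}
The affine functions on $\R^3$ form a four-dimensional vector space.
Let $S^3$ be its unit sphere for some Euclidean norm.
For $\ell \in S^3$ and $t\in I$, arrange the values $\ell (\gamma _i(t))$ as $a_1\leq \cdots \leq a_n$, and let $w_\ell (t)$ be the point of $[a_{j+1},a_{n-j}]$ nearest to zero.
This is continuous in $(\ell ,t)$, and $w_{-\ell }=-w_\ell $.
Moreover, $w_\ell (t)$ is positive (resp.\ negative) exactly when at least $n-j$ of the values are positive (resp.\ negative).
The Borsuk--Ulam theorem gives $\ell \in S^3$ with
$$\int _Iw_\ell (t)\,dt=\int _It\,w_\ell (t)\,dt=\int _It^2w_\ell (t)\,dt=0.$$

If $w_\ell $ vanishes identically, then $\ell $ divides the bundle.
Otherwise $w_\ell $ changes sign at least three times.
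Indeed, with at most two changes of sign there would be a non-zero polynomial $q$ of degree at most two with $qw_\ell \geq 0$, and then $\int _Iqw_\ell >0$.
So the bundle zigzags across $\ell $ or $-\ell $.

Finally, if $\ell $ were a function of $z$ alone, $w_\ell $ would be a non-zero affine function of $t$.
Such a function neither vanishes identically on $I$ nor changes sign three times.
\end{proof}

\section{Shearing the graphics}\label{Shearing}

We treat the two outcomes of Lemma \ref{alternative} by two deformations, both of which preserve the height.
The first presses the graphic of the bundle against a slanted line.

\begin{Lem}\label{straighten}
If the bundle zigzags across an affine function, then $n-6j\leq k$.
\end{Lem}

\begin{proof}
Zigzagging is an open condition.
So we may suppose that the function $\ell $ is generic, is not a function of $z$ alone, and is non-zero at all the points $\gamma _i(t_0)$ and $\gamma _i(t_3)$.

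Since $W$ is open, it has a point $p$ at height $t_0$ such that $\ell (p)$ is negative and is greater than all the negative values among the $\ell (\gamma _i(t_0))$.
Likewise it has a point $q$ at height $t_3$ such that $\ell (q)$ is positive and is smaller than all the positive values among the $\ell (\gamma _i(t_3))$.
Let $L(t)$, $t_0\leq t\leq t_3$, be the segment from $p$ to $q$, parametrized by the height.
The derivative of $\ell \circ L$ is a positive constant $\sigma $.
The function $u_i=\ell \circ \gamma _i-\ell \circ L$ has the same sign as $\ell \circ \gamma _i$ at $t_0$ and at $t_3$.

For small $\varepsilon ,\delta >0$, let $e:[t_0,t_3]\rightarrow (0,1]$ be equal to $1$ at $t_0$ and $t_3$, equal to $\varepsilon $ on $[t_0+\delta ,t_3-\delta ]$, and linear on the two remaining {\it bands}.
Over $[t_0,t_3]$, replace the strands of the bundle by
$$\tilde \gamma _i(t)=L(t)+e(t)\left( \gamma _i(t)-L(t)\right) ,$$
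and let $\tilde \gamma $ be the resulting curve.
Using $1-r+re$ in place of $e$, for $0\leq r\leq 1$, we move the strands by a homothety in each horizontal plane.
They stay mutually disjoint, and they stay in $W$ by convexity, so they never meet the rest of $\gamma $.
Hence $\tilde \gamma \in K$.

Away from finitely many corners,
$$(\ell \circ \tilde \gamma _i)'=\sigma +e'u_i+eu_i'.$$
Choose $\varepsilon <1/2$ so that $\varepsilon |u_i'|<\sigma $ everywhere for all $i$.
The derivative is then positive between the bands.
Next choose $\delta $ so small that the term $e'u_i$ dominates in the bands.
In the lower band, the derivative is positive if $\ell (\gamma _i(t_0))<0$ and negative otherwise.
In the upper band, it is positive if $\ell (\gamma _i(t_3))>0$ and negative otherwise.

We now count local maxima.
Write the signs of the derivative of $\ell $ along the curve as a cyclic word.
The number of changes of sign is twice the number of local maxima, for either orientation of the curve.
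Deleting a letter does not increase the number of changes, inserting a letter increases it by at most two, and replacing $+$ by $+-+$ increases it by exactly two.
We modify the word one strand at a time, orienting the curve so that this strand runs upward.
\begin{itemize}
\item Suppose the strand satisfies all the inequalities (\ref{zigzag}).
Its old word has $+-+$ as a subsequence and its new word is $+$.
At least one local maximum is lost.
\item Suppose it satisfies the first and the last inequality, but not all four.
Its old word contains $+$ and its new word is $+$.
No local maximum is gained.
\item Suppose it violates the first or the last inequality.
If it violates just one of them, its new word is $-+$ or $+-$, which arises from any single letter by one insertion.
If it violates both, its old word contains $-$ and its new word is $-+-$.
In either case at most one local maximum is gained.
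\end{itemize}
There are at least $n-4j$ strands of the first kind and at most $2j$ of the third.
Therefore
$$b\leq m_\ell (\tilde \gamma )\leq m_\ell (\gamma )-(n-4j)+2j\leq s-(n-6j).\qedhere $$
\end{proof}

\begin{Cor}\label{divide}
For a bundle with $n>k$ strands, there is an affine function $\ell $, not a function of $z$ alone, such that at each height in $I$ each of the open half-spaces $\{ \ell >0\} $ and $\{ \ell <0\} $ contains points of at most $k+\frac{5}{6}(n-k)$ strands of the bundle.
\end{Cor}

\begin{proof}
Take $j=\lfloor (n-k-1)/6\rfloor $.
Then $0\leq 2j<n$ and $n-6j>k$, so Lemma \ref{straighten} excludes zigzagging.
Lemma \ref{alternative} gives a dividing function.
Since $j+1\geq (n-k)/6$, we have $n-j-1\leq k+\frac{5}{6}(n-k)$.
\end{proof}

The second deformation shears the two sides of a plane in opposite directions.

\begin{Lem}\label{separate}
Let $(W,I)$ be a bundle with $n$ strands, and let $\ell $ be an affine function which is not a function of $z$ alone.
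Suppose that on each strand of the bundle $\ell $ is everywhere positive, everywhere negative or everywhere zero.
Put $W_\pm =W\cap \{ \pm \ell >0\} $.
Then $(W_\pm ,I)$ are bundles, and
$$\| \beta (W,I)\| \leq n(n-1)+\| \beta (W_+,I)\| +\| \beta (W_-,I)\| .$$
\end{Lem}

\begin{proof}
The first assertion is immediate from the definition.
Sort the strands of $(W,I)$ into the positive, negative and zero {\it classes}.
Two strands of the zero class differ, at each height, by a non-zero multiple of one fixed horizontal vector.
The difference of their $x$-coordinates thus vanishes nowhere or everywhere, and the latter is impossible in a regular diagram.
So there are no crossings within the zero class.

Choose a horizontal vector $v$ with non-zero $x$-coordinate along which $\ell $ increases.
Let $h:I\rightarrow [0,1]$ be zero at the ends of $I$, one outside of their $\delta $-neighborhoods, and linear in these two bands.
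For a large constant $\Delta $, add $\Delta h(t)v$ to the positive strands and subtract it from the negative strands.
Letting the constant grow from $0$ to $\Delta $ gives an isotopy of braids with fixed endpoints, because each class moves by a common translation at each height and the signs of $\ell $ are preserved.
So the deformed strands still represent $\beta (W,I)$.

Take $\Delta $ so large that, between the bands, the three classes occupy disjoint ranges of the $x$-coordinate.
Take $\delta $ so small that the bands contain no crossing of the original diagram.
Between the bands we then see $\beta (W_+,I)$, a trivial braid and $\beta (W_-,I)$ side by side.
In a band, two strands of the same class do not cross.
If $\Delta /\delta $ is large, the difference of the $x$-coordinates of two strands of different classes is strictly monotone there, so they cross at most once.
After a small perturbation which resolves multiple points, each band contributes at most $n(n-1)/2$ crossings.
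\end{proof}

\section{Bending a long knot}\label{Bending}

We need one upper bound to show that our lower bound is attained.
The construction is the one of Kuiper \cite{kuiper} and Adams et al.\ \cite{adams}, applied to a long knot which need not be in bridge position.
Here a {\it long knot} is a smooth embedded line which agrees with the $z$-axis outside of a compact set, and on which $z$ has non-degenerate critical points at distinct heights.

\begin{Lem}\label{bend}
Suppose a knot $K$ is the closure of a long knot on which $z$ has $m$ local maxima and whose regular levels have at most $w$ points.
Then $\sbr (K)\leq m+w+1$.
\end{Lem}

\begin{proof}
Let $\eta (\theta )=(\cos \theta ,\sin \theta ,\cos 2\theta )$.
For a linear function $\ell $ of norm one, $f_\ell =(\ell \circ \eta )'$ is a non-zero trigonometric polynomial of degree at most two.
It has at most four zeros, counted with multiplicity.
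The vectors $\eta ',\eta '',\eta '''$ are linearly independent at $\theta =\pi /4$, so no $f_\ell $ has a triple zero there.
By Rolle's theorem and compactness, there is an arc $J$ around $\pi /4$ on which every $f_\ell $ has at most two zeros, counted with multiplicity.

Tie the long knot into the core of $S^1\times \R^2$ over $J$, with $\theta $ in the role of the height.
This gives a closed curve $(\theta (u),x(u),y(u))$.
Put
$$\gamma _\varepsilon (u)=\bigl( (1+\varepsilon x)\cos \theta ,\ (1+\varepsilon x)\sin \theta ,\ \cos 2\theta +\varepsilon y\bigr) .$$
It represents $K$ for small $\varepsilon >0$, and it converges smoothly to $\gamma _0=\eta \circ \theta $ as $\varepsilon \rightarrow 0$.

We count the zeros of $(\ell \circ \gamma _0)'=(f_\ell \circ \theta )\,\theta '$ with multiplicity.
The factor $\theta '$ has $2m$ simple zeros.
A level of $\theta $ over $J$ has at most $w$ points, even when a critical point is counted twice, and any other level has one point.
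So $f_\ell \circ \theta $ has at most $2w+2$ zeros, and the total is at most $2m+2w+2$.

Suppose that for some sequence $\varepsilon \rightarrow 0$ there were functions $\ell _\varepsilon $ of norm one with more than $2m+2w+2$ critical points on $\gamma _\varepsilon $.
Along a subsequence, the functions and $2m+2w+3$ of the critical points converge.
Rolle's theorem then contradicts the count above for the limit function.
Hence, for small $\varepsilon $, every $\ell $ has at most $m+w+1$ local maxima on $\gamma _\varepsilon $.
\end{proof}

\section{Proof of the theorems}\label{Proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
We return to the polygon $\gamma $ of Section \ref{Bundles}.
Put $\Lambda _d=4s^2(16s)^d$.
We claim that for each integer $d\geq 0$, a bundle with $n$ strands satisfies
\begin{equation}\label{claim}
\| \beta (W,I)\| \leq \Lambda _d\qquad \text{whenever}\quad n-k<(6/5)^d.
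\end{equation}
If $n\leq k$, the whole braid is a single factor.
This covers $d=0$.
So let $d\geq 1$ and $n>k$, and assume (\ref{claim}) for $d-1$.

Let $\ell $ be given by Corollary \ref{divide}.
By Lemma \ref{polygon}, the set $\gamma \cap \{ \ell =0\} $ consists of at most $2s$ points and arcs.
Let $E$ be the set of heights of these points and of the endpoints of these arcs, so that $|E|\leq 4s$.
Remove from $I$ a small relatively open interval around each point of $E\cap I$.
We choose it to contain the height of at most one crossing, and so that its ends are not heights of crossings.
The removed intervals contribute at most $4s$ factors to $\beta (W,I)$.

What remains of $I$ is a union of at most $4s+1$ closed intervals.
Over each such interval $I'$, the sign of $\ell $ is constant on every strand, and so Lemma \ref{separate} applies to $(W,I')$.
The numbers $n_\pm $ of strands of the bundles $(W_\pm ,I')$ satisfy
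$$n_\pm -k\leq \tfrac{5}{6}(n-k)<(6/5)^{d-1}.$$
Since $n(n-1)\leq 4s^2\leq \Lambda _{d-1}$, the inductive hypothesis gives
$$\| \beta (W,I)\| \leq 4s+(4s+1)\cdot 3\Lambda _{d-1}\leq (1+15s)\Lambda _{d-1}\leq \Lambda _d.$$
This proves (\ref{claim}).

The height has at most $s$ local maxima and as many local minima on $\gamma $.
Over a small interval around each extreme value, the diagram has one cap or cup and no crossing.
Between these intervals lie at most $2s-1$ closed intervals $I$, and each pair $(\R^3,I)$ is a bundle with at most $2s$ strands.
Apply (\ref{claim}) with $d=\lceil \log (2s)/\log (6/5)\rceil $, which is at most $5.5\log (2s)+1$.
Replacing each braid by a shortest product, we obtain a $k$-diagram of $K$ with at most $s$ caps and of size at most
$$2s\Lambda _d=8s^3(16s)^d\leq (16s)^{5.5\log (2s)+4}\leq (16s)^{6\log (16s)}=N(s).\qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
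Suppose $\br (K)=b$ and $\sbr (K)\leq b+2$.
By Theorem \ref{main-2}, $K$ has a $2$-diagram of size at most $N(b+2)$.
A box with two strands is a row of half twists.
As in \cite{lackenby}, encircle each such box by an unknotted circle and remove all the full twists from the box.
The result is a link with at most $5N(b+2)$ crossings, and the exterior of $K$ is a Dehn filling of the exterior of this link.
There are only finitely many such links.
Let $V(b)$ be the largest simplicial volume of their exteriors.
Dehn filling does not increase the simplicial volume \cite[Section 6.5]{thurston}, so that of $K$ is at most $V(b)$.
This proves the first assertion.

A two-bridge knot is a four-strand plat in which one outer strand has no crossings.
Deleting this strand with its adjacent cap and cup, we get a long knot with one local maximum and at most three points on each level.
Stacking $b-1$ of these, we get a long knot with $m=b-1$ and $w=3$ for a connected sum of $b-1$ two-bridge knots.
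Lemma \ref{bend} bounds the superbridge index of the sum by $b+3$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
(1) A box with one strand is trivial.
So Theorem \ref{main-2} gives each knot in $\K (b,1)$ an ordinary diagram with at most $N(b+1)$ crossings.

(2) The simplicial volume is at most $V(b)$ on $\K (b,2)$ by Theorem \ref{main-3}.
The set $\K (2,2)$ contains $T_{2,q}$ for every odd $q\geq 5$.
For $b\geq 3$ and odd $q\geq 5$, the knots $T_{2,q}\sharp T_{b-1,b}$ are pairwise distinct and have bridge index $b$.
By Theorem \ref{jin}, their superbridge indices are at most
$$\max \{ 4+(b-1),\ 2+b\} -1=b+2.$$
By Kuiper's inequality and (1), all but finitely many of them belong to $\K (b,2)$.

(3) Let $C_t$ be the two-bridge knot with Conway notation $(2,2,\ldots ,2)$ of length $2t$.
It is hyperbolic by \cite{menasco}, and it has a prime alternating diagram with $2t$ twist regions.
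Lackenby \cite{lackenby} proved that a hyperbolic link with a prime alternating diagram of $\tau $ twist regions has volume at least $v_3(\tau -2)/2$, where $v_3$ is the volume of the regular ideal tetrahedron.
So the simplicial volume of $C_t$ tends to infinity with $t$.
The connected sum of $b-1$ copies of $C_t$ has bridge index $b$, and the simplicial volume is additive under connected sum \cite{soma}.
By Theorem \ref{main-3}, this sum belongs to $\K (b,3)$ for all large $t$.
\end{proof}

\end{document}
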